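\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{oprob}{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\MK}{\mathrm{MK}}
\newcommand{\ind}{\mu^{\otimes}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp conditions for cyclical monotonicity]{Sharp conditions for the optimality of cyclically monotone $N$-marginal transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

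\begin{abstract}
Petrache showed that for $N\ge3$ marginals a $c$-cyclically monotone transport plan need not be optimal. His cost takes the value $+\infty$, and he asked whether it can be finite, and what the optimal condition on $c$ is. We give two finite counterexamples: a three-valued lower semicontinuous cost on $[0,1]^N$, built from a free group of rotations, and a convex Lipschitz cost with unbounded marginals. We then prove that cyclical monotonicity implies optimality if $c$ is Borel, is upper semicontinuous in each of $N-2$ variables, and satisfies $\liminf_{s\to\infty}s\,(\mu_1\otimes\dots\otimes\mu_N)(c>s)=0$. Neither the number $N-2$ nor the tail condition can be improved. When one of the two conditions is relaxed, we bound the optimality gap with the best constant. Finally, the set of finite costs on $\N^N$ for which the implication holds for all marginals is not Borel, so no Borel criterion can decide the question cost by cost.
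\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, definitions and setting}

Fix $N\ge2$, Polish spaces $X_1,\dots,X_N$ with Borel probability measures $\mu_1,\dots,\mu_N$, and a Borel cost $c:\vec X:=X_1\times\dots\times X_N\to[0,+\infty]$. A \emph{transport plan} is a probability measure on $\vec X$ whose image under each projection $\pi_i$ is $\mu_i$. One example is the independent plan $\ind:=\mu_1\otimes\dots\otimes\mu_N$. A plan is \emph{optimal} if it attains
\[
\MK(c):=\inf\{\langle c,\gamma\rangle:\ \gamma\text{ is a transport plan}\},\qquad \langle c,\gamma\rangle:=\int_{\vec X}c\,d\gamma .
\]

View a list of $\ell$ points of $\vec X$, with repetitions allowed, as a table with $\ell$ rows and $N$ columns. A \emph{rearrangement} of the list is obtained by permuting each column separately. A set $\Gamma\subset\vec X$ is \emph{$c$-cyclically monotone}, or \emph{$c$-monotone}, if no finite list of points of $\Gamma$ has a rearrangement of smaller total cost. A plan is $c$-monotone if it is concentrated on a Borel $c$-monotone set. We study the following sufficiency property of the cost and the marginals:
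\begin{equation}\label{S}\tag{S}
\text{every $c$-monotone plan of finite cost is optimal.}
\end{equation}

For $N=2$, property \eqref{S} can fail if $c$ takes the value $+\infty$ \cite{AP}, but it holds in great generality \cite{Pr,ST,BGMS,BC,B}. In particular it holds for every Borel cost which is finite $\ind$-almost everywhere \cite{BGMS}. For $N\ge3$ the main general result is due to Griessler \cite{G}: \eqref{S} holds if $c$ is real-valued and continuous and $c(x)\le\sum_if_i(x_i)$ with $f_i\in L^1(\mu_i)$. De Pascale and Kausamo \cite{DK} gave another proof for compact supports, and De Pascale \cite{DP} treated the Coulomb cost. In the opposite direction, Petrache \cite{P} disproved \eqref{S} on $\N^3$ with a cost that is infinite on most triples. He asked whether a real-valued counterexample exists, and what the optimal condition on $c$ is. The survey \cite{DKW} also lists the removal of Griessler's assumptions as an open problem.

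\medskip

We show that \eqref{S} fails for real-valued costs in two unrelated ways. The dual potentials of a $c$-monotone plan may be non-measurable (Proposition \ref{prop:free}), or they may be non-integrable (Proposition \ref{prop:tail}). To measure these two effects, call the variable $x_i$ \emph{regular} if $\mu_i$ is purely atomic, or if $c$ is upper semicontinuous in $x_i$ for each fixed value of the other variables. Define also
\begin{equation}\label{theta}
\Theta(c):=\liminf_{t\to\infty}\int_t^{(N-1)^2t}\ind(c>s)\,ds .
\end{equation}
For $N=2$ we always have $\Theta(c)=0$. For $N\ge3$, monotonicity of the integrand shows that $\Theta(c)=0$ if and only if $\liminf_{s\to\infty}s\,\ind(c>s)=0$.

Our main result is Theorem \ref{thm:main}. It says that if $c$ is finite $\ind$-a.e.\ and $\gamma$ is $c$-monotone, then
\begin{align*}
\langle c,\gamma\rangle-\MK(c)&\le\Theta(c)&&\text{if at most two variables are not regular,}\\
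\langle c,\gamma\rangle-\MK(c)&\le\frac{r-2}{r-1}\big(\langle c,\ind\rangle-\MK(c)\big)&&\text{if at most $r\ge3$ variables are not regular,}
\end{align*}
whenever the terms on the right are finite. Our two counterexamples turn these inequalities into equalities. As a consequence we determine exactly which hypotheses of semicontinuity and of tail decay imply \eqref{S}, and exactly which marginals have \eqref{S} for all bounded Borel costs.

The resulting condition is optimal for classes of costs. It is not necessary for an individual cost: for example, the Wasserstein barycenter cost has \eqref{S} for all marginals, with no moment assumption (Proposition \ref{prop:attr}). In Section \ref{sec:trees} we prove that for $N\ge3$ the costs having \eqref{S} for all marginals cannot be described by any Borel condition.

\section{The counterexamples}

\subsection{A bounded cost on the unit cube}

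\begin{prop}\label{prop:free}
Let $3\le r\le N$, and let each $\mu_i$ be the Lebesgue measure on $[0,1]$. There is a lower semicontinuous cost $c:[0,1]^N\to\{0,r-2,r-1\}$, depending only on $x_1,\dots,x_r$, such that the diagonal is $c$-monotone and the plan $\gamma$ carried by the diagonal satisfies
\[
\MK(c)=0,\qquad\langle c,\gamma\rangle=r-2,\qquad\langle c,\ind\rangle=r-1 .
\]
\end{prop}

\begin{rmk}\hfill
\begin{itemize}
\item \textit{(Continuity cannot be dropped)} Griessler's theorem becomes false if continuity is replaced by lower semicontinuity, even for bounded costs on compact spaces.
\item \textit{(Comparison with $N=2$)} The construction is modelled on the example of Ambrosio and Pratelli \cite{AP}, which uses one irrational rotation and an infinite penalty. We use several rotations generating a free group. A finite penalty then suffices, by the same expansion property that underlies the Banach--Tarski paradox.
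\end{itemize}
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:free}]\hfill

\step{A cost on a compact group.} Let $G=SU(2)$, with Haar probability measure $\lambda$. The group $SO(3)$ contains a free group of rank two \cite{TW}. Lifting its generators, we see that $G$ does too, and hence $G$ contains free groups of every finite rank. Let $g_2,\dots,g_r$ be free generators of such a subgroup, and let $g_1$ be the identity. The sets
\[
D:=\{(y,\dots,y):y\in G\},\qquad D':=\{(g_1y,\dots,g_ry):y\in G\}
\]
are disjoint, compact and $\lambda^{\otimes r}$-null in $G^r$. Each of them carries a plan with all marginals $\lambda$. Set $c_0:=0$ on $D'$, $c_0:=r-2$ on $D$, and $c_0:=r-1$ elsewhere. The sublevel sets of $c_0$ are closed, so $c_0$ is lower semicontinuous.

\step{The set $D$ is $c_0$-monotone.} Take a list of $\ell$ points of $D$, and a rearrangement which has $j$ rows in $D$ and $k$ rows in $D'$. We claim that
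\begin{equation}\label{count}
j+(r-1)k\le\ell .
\end{equation}
Let $\alpha(y)$ be the number of old rows equal to $(y,\dots,y)$ minus the number of new rows equal to $(y,\dots,y)$. Let $\beta(y)$ be the number of new rows equal to $(g_1y,\dots,g_ry)$. Then $\sum\alpha=\ell-j$ and $\sum\beta=k$. Counting the occurrences of $g_iy$ in the $i$-th column gives
\[
0\le\beta(y)\le\alpha(g_iy)\qquad\text{for all }y\in G,\ 1\le i\le r .
\]
Consider the graph on $G$ with edges $\{y,g_iy\}$, $2\le i\le r$. By freeness it is a forest, and different pairs $(y,i)$ give different edges. For $n\ge1$, each $y$ with $\beta(y)\ge n$ yields $r-1$ edges inside the finite set $\{\alpha\ge n\}$. A finite forest has no more edges than vertices, so $(r-1)\#\{\beta\ge n\}\le\#\{\alpha\ge n\}$. Summing over $n$ proves \eqref{count}. The cost of the rearrangement is therefore
\[
(r-1)\ell-j-(r-1)k\ge(r-2)\ell ,
\]
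and the right-hand side is the cost of the original list.

\step{Transfer to the interval.} There is a continuous map $h:[0,1]\to G$ which sends Lebesgue measure to $\lambda$. To obtain it, compose the measure-preserving Peano curve $[0,1]\to[0,1]^3$ with
\[
(u,v,w)\mapsto(\sqrt u\,e^{2\pi iv},\sqrt{1-u}\,e^{2\pi iw})\in S^3\simeq G .
\]
Put $c(x):=c_0(h(x_1),\dots,h(x_r))$. This cost is lower semicontinuous. The diagonal is $c$-monotone, because $h$ sends it into $D$ and sends rearrangements to rearrangements. The values of $\langle c,\gamma\rangle$ and $\langle c,\ind\rangle$ are as claimed. To get a plan of zero cost, choose $y$ with law $\lambda$. For $i\le r$ choose $x_i$ according to Lebesgue measure conditioned on $h=g_iy$, and choose the remaining coordinates uniformly.
\end{proof}

\subsection{A continuous cost}

We write $\delta_x^{\mathsf{sym}}$ for the average of $\delta_x$ over all permutations of the coordinates, and $u^\pm:=\max(\pm u,0)$.

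\begin{prop}\label{prop:tail}
Let $N\ge3$, $q:=N-1$ and $\kappa:=\frac{q-1}{2q}$. On $\R^N$ consider the cost and the common marginal
\[
c(x):=(x_1+\dots+x_N+N)^+,\qquad \mu:=\kappa\sum_{k\ge0}q^{-k}(\delta_{q^k}+\delta_{-q^k}).
\]
There are symmetric plans $\gamma,\bar\gamma$ of finite cost such that $\gamma$ has $c$-monotone support and
\[
\langle c,\gamma\rangle-\langle c,\bar\gamma\rangle=2\kappa N\ge\Theta(c).
\]
Moreover $\ind(c>s)=O(1/s)$ as $s\to\infty$.
\end{prop}

\begin{rmk}\hfill
\begin{itemize}
\item \textit{(Origin of the example)} Simons \cite{Si} discovered that the expectation of a sum of three random variables, unlike that of two, is not determined by their marginal laws. The proposition transfers this fact to transport. The plans are close to those in \cite{P} and in \cite{PRWW}.
\item \textit{(A quadratic cost)} Puccetti, Rigo, Wang and Wang \cite{PRWW} proved that $N$ standard Cauchy variables can be coupled so as to have constant sum $C$ if and only if $|C|\le N\log(N-1)/\pi$. It follows that the repulsive harmonic cost $c=(\sum_ix_i)^2$ also fails \eqref{S}. Indeed, each hyperplane $\{\sum_ix_i=C\}$ is $c$-monotone by Jensen's inequality, and a plan carried by it costs $C^2$.
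\end{itemize}
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:tail}]\hfill

\step{The two plans.} Let
\[
\gamma:=\kappa\,\delta_{(1,\dots,1)}+\frac{N\kappa}{q}\sum_{k\ge0}q^{-k}\,\delta^{\mathsf{sym}}_{(q^{k+1},-q^k,\dots,-q^k)},
\]
and let $\bar\gamma$ be the image of $\gamma$ under $x\mapsto-x$. Each marginal of $\gamma$ gives mass $\kappa$ to $1$, mass $\kappa q^{-k-1}$ to $q^{k+1}$, and mass $\kappa q^{-k}$ to $-q^k$. So both plans have all marginals equal to $\mu$. Under $\gamma$ the sum of the coordinates is $N$ with probability $\kappa$, and is $0$ otherwise. Hence $\langle c,\gamma\rangle=N+\kappa N$ and $\langle c,\bar\gamma\rangle=N-\kappa N$.

\step{Monotonicity.} We have $c(x)\ge N+\sum_ix_i$, with equality on the support of $\gamma$. A rearrangement preserves the sum of all the entries of a table, so this support is $c$-monotone.

\step{The tail of the cost.} Let $H(s):=\mu((s,\infty))$. For $q^n\le s<q^{n+1}$ and $n\ge0$ we have $H(s)=\kappa q^{-n}/(q-1)$. Thus $H(s)\le 1/(2s)$, and $\int_t^{qt}H=\kappa$ for all $t\ge1$. Fix $\varepsilon\in(0,1)$ and let $s$ be large. If $c(x)>s$, then either one coordinate exceeds $(1-\varepsilon)s$, or two coordinates exceed $(\varepsilon s-N)/N$. Therefore
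\[
\ind(c>s)\le NH((1-\varepsilon)s)+O(s^{-2}).
\]
This gives the $O(1/s)$ bound, and also $\Theta(c)\le2\kappa N/(1-\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\section{Sharp conditions for optimality}

\subsection{Statements}

\begin{thm}\label{thm:main}
Let $c:\vec X\to[0,+\infty]$ be Borel and finite $\ind$-a.e., and let $\gamma$ be a $c$-monotone plan.
\begin{enumerate}
\item[(a)] If at least $N-2$ variables are regular, then
\[
\langle c,\gamma\rangle\le\MK(c)+\Theta(c).
\]
\item[(b)] If at least $N-r$ variables are regular, where $2\le r\le N$, and if $\langle c,\ind\rangle<\infty$, then
\[
\langle c,\gamma\rangle\le\frac1{r-1}\,\MK(c)+\frac{r-2}{r-1}\,\langle c,\ind\rangle .
\]
\end{enumerate}
For every $N\ge3$, a non-optimal plan attains equality in {\rm(a)}. The same is true in {\rm(b)} for every $3\le r\le N$.
\end{thm}

\begin{rmk}\hfill
\begin{itemize}
\item \textit{(Known cases)} For $N=2$, part (a) is the result of \cite{BGMS} quoted in the introduction. Under Griessler's assumptions all variables are regular and $\langle c,\ind\rangle<\infty$, so $\Theta(c)=0$ and we recover his theorem.
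\item \textit{(No regularity)} The case $r=N$ of (b) applies to every Borel cost in $L^1(\ind)$. A $c$-monotone plan always achieves at least the fraction $1/(N-1)$ of the best possible saving over the independent plan.
\item \textit{(Weak $L^1$ costs)} For $N\ge3$ we have $\Theta(c)\le2\log(N-1)\limsup_{s\to\infty}s\,\ind(c>s)$. The factor $\log(N-1)$ is the one found in \cite{PRWW} for Cauchy variables.
\end{itemize}
\end{rmk}

\begin{cor}\label{cor:costs}
Let $N\ge3$, let $R\subset\{1,\dots,N\}$, and let $m:(0,\infty)\to[0,\infty)$ be nonincreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] For all Polish spaces and all marginals, \eqref{S} holds for every Borel cost which is upper semicontinuous in each $x_i$, $i\in R$, and satisfies $\ind(c>s)\le m(s)$ for all large $s$.
\item[(ii)] $\#R\ge N-2$ and $\liminf_{s\to\infty}s\,m(s)=0$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:marg}
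Given $\mu_1,\dots,\mu_N$, property \eqref{S} holds for all bounded Borel costs if and only if at least $N-2$ of the marginals are purely atomic.
\end{cor}

\subsection{Potentials and their measurable envelopes}

In this subsection $c$ and $\gamma$ are as in Theorem \ref{thm:main}. The first lemma follows the compactness argument of Griessler \cite{G}, which he adapted from \cite{BJ}. We add a random choice of base point in order to allow infinite values.

\begin{lemma}\label{lem:pot}
There exist a $\sigma$-compact set $\Gamma$ with $\gamma(\Gamma)=1$, Borel functions $f_i:Y_i\to[0,\infty)$ on the sets $Y_i:=\pi_i(\Gamma)$, and functions $u_i:Y_i\to\R$ with $u_i\le f_i$, such that
\begin{equation}\label{split}
\sum_iu_i(x_i)\le c(x)\quad\text{on }Y:=Y_1\times\dots\times Y_N,\qquad\text{with equality on }\Gamma .
\end{equation}
If $x_i$ is regular, then $u_i$ is $\mu_i$-measurable. If $\langle c,\ind\rangle<\infty$, then one can take $f_i\in L^1(\mu_i)$ for all $i$.
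\end{lemma}

\begin{proof}\hfill

\step{The base point.} Let $\Gamma'$ be a Borel $c$-monotone set carrying $\gamma$. Choose $b^1,\dots,b^N$ independently with law $\gamma$. Rearrange them into the points $a^k:=(b_1^{k+1},\dots,b_N^{k+N})$, $0\le k<N$, where upper indices are taken modulo $N$. Each $a^k$ has law $\ind$. Write $a:=a^0$ and set
\[
K:=\sum_kc(a^k),\qquad f_i(y):=K+c(a_1,\dots,a_{i-1},y,a_{i+1},\dots,a_N).
\]
By Fubini's theorem the following hold almost surely: all $b^j$ lie in $\Gamma'$, $K<\infty$, and each $f_i$ is finite $\mu_i$-a.e. If $\langle c,\ind\rangle<\infty$, each $f_i$ is also almost surely integrable. Monotonicity gives $\sum_jc(b^j)\le K<\infty$ almost surely, so $c$ is finite $\gamma$-a.e. Fix a realization with all these properties. By inner regularity, choose a $\sigma$-compact set $\Gamma\subset\Gamma'$ of full $\gamma$-measure on which $c$ and all the $f_i\circ\pi_i$ are finite.

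\step{Finite subsets.} Let $F\subset\Gamma$ be finite and let $F':=F\cup\{b^1,\dots,b^N\}$. Minimize the cost among the measures on $\{c<\infty\}$ which have the same marginals as the counting measure of $F'$. This finite linear program has a rational minimizer. After clearing denominators, that minimizer is a rearrangement of several copies of $F'$. By monotonicity, the counting measure of $F'$ is therefore a minimizer too. Linear programming duality gives $v_i:\pi_i(F')\to\R$ with $\sum_iv_i(x_i)\le c(x)$ on $\prod_i\pi_i(F')$ and with equality on $F'$. Since the $a^k$ rearrange the $b^j$,
\[
\sum_iv_i(a_i)=\sum_jc(b^j)-\sum_{k\ge1}\sum_iv_i(a_i^k)\ge-K .
\]
Adding constants with zero sum to the $v_i$, we may assume that $v_i(a_i)\ge-K/N$ for all $i$. Testing the inequality at $(a_1,\dots,x_i,\dots,a_N)$ gives $v_i\le f_i$. The equality on $F$ then gives
\begin{equation}\label{box}
-\sum_{j\ne i}f_j(x_j)\le v_i(x_i)\le f_i(x_i)\qquad\text{for }x\in F .
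\end{equation}

\step{Compactness.} For each $i$ and each $y\in Y_i$, fix a point $x\in\Gamma$ with $x_i=y$. Let $I_{i,y}$ be the compact interval which \eqref{box} prescribes for this $x$. Each of the conditions in \eqref{split} defines a closed subset of $\prod_{i,y}I_{i,y}$. Any finite number of them can be met by the previous step, if $F$ contains the points of $\Gamma$ where equality is required and the fixed points over all the coordinates involved. Tychonoff's theorem now provides the functions $u_i$.

\step{Regular variables.} Since every $y\in Y_i$ is a coordinate of a point of $\Gamma$, \eqref{split} implies
\[
u_i(y)=\inf\Big\{c(x)-\sum_{j\ne i}u_j(x_j):\ x\in Y,\ x_i=y\Big\}.
\]
If $c$ is upper semicontinuous in $x_i$, then $u_i$ is an infimum of upper semicontinuous functions on $Y_i$, so it is Borel. If $\mu_i$ is purely atomic, every function is $\mu_i$-measurable.
\end{proof}

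The other potentials need not be measurable, so we pass to envelopes. Let $\overline u_i$ minimize $\int\arctan g\,d\mu_i$ among the Borel functions $g$ on $Y_i$ with $u_i\le g\le f_i$. A minimizer is given by the pointwise infimum of a minimizing sequence. If $g$ is any Borel function with $g\ge u_i$ outside a null set, then $g\ge\overline u_i$ a.e. Define in the same way the a.e.\ largest Borel minorant $\underline u_i:Y_i\to[-\infty,\infty)$. When $x_i$ is regular, $\underline u_i=\overline u_i$ a.e.

\begin{lemma}\label{lem:env}
The envelopes are finite a.e., and they are integrable if all the $f_i$ are. For every $i$ and every plan $\gamma'$,
\begin{align}
\overline u_i(x_i)+\sum_{j\ne i}\underline u_j(x_j)&\le c(x)&&\gamma'\text{-a.e.},\label{env1}\\
\underline u_i(x_i)+\sum_{j\ne i}\overline u_j(x_j)&\ge c(x)&&\gamma\text{-a.e.},\label{env2}\\
\sum_j\overline u_j(x_j)&\le c(x)&&\ind\text{-a.e.}\label{env3}
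\end{align}
\end{lemma}

\begin{proof}
We first prove the following principle. Suppose that $\Phi$ is Borel and that $u_i(x_i)\le\Phi(x)$ on a Borel set of full $\gamma'$-measure. Then $\overline u_i(x_i)\le\Phi(x)$ holds $\gamma'$-a.e. Indeed, disintegrate $\gamma'=\int\gamma'_y\,d\mu_i(y)$ with respect to $\pi_i$, and let $g(y)$ be the essential infimum of $\Phi$ for $\gamma'_y$. The function $g$ is Borel, and $u_i\le g$ outside a null set. Hence $\overline u_i(x_i)\le g(x_i)\le\Phi(x)$ for $\gamma'$-a.e.\ $x$. The symmetric principle holds for lower bounds and $\underline u_i$.

On $\Gamma$ we have $u_i(x_i)\ge c(x)-\sum_{j\ne i}\overline u_j(x_j)$, so the principle gives \eqref{env2}. In particular,
\[
-\sum_{j\ne i}f_j(x_j)\le\underline u_i(x_i)\le\overline u_i(x_i)\le f_i(x_i)\qquad\gamma\text{-a.e.},
\]
which proves the claims on finiteness and integrability. On $Y$ we have $u_i(x_i)\le c(x)-\sum_{j\ne i}\underline u_j(x_j)$ wherever the lower envelopes are finite. Since $\gamma'(Y)=1$, the principle gives \eqref{env1}.

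For \eqref{env3}, put $\Phi_N:=c$ and define, for $k=N,\dots,1$,
\[
\Phi_{k-1}(x_1,\dots,x_{k-1}):=\essinf_{y\sim\mu_k}\big(\Phi_k(x_1,\dots,x_{k-1},y)-\overline u_k(y)\big).
\]
These functions are Borel by Fubini's theorem. We claim that $\sum_{j\le k}u_j(x_j)\le\Phi_k$ everywhere on $Y_1\times\dots\times Y_k$. For $k=N$ this is \eqref{split}. Assume it for $k$ and fix $x_1,\dots,x_{k-1}$. Then $\Phi_k-\sum_{j<k}u_j(x_j)$, as a function of $x_k$, is a Borel majorant of $u_k$. It therefore majorizes $\overline u_k$ a.e., which gives the claim for $k-1$. At $k=0$ we get $\Phi_0\ge0$. Finally, $\Phi_{k-1}+\overline u_k(x_k)\le\Phi_k$ holds $\ind$-a.e.\ for each $k$, and \eqref{env3} follows by induction.
\end{proof}

\subsection{Sums of non-integrable random variables}

For $n=2$ the next lemma is essentially the theorem of Simons \cite{Si}, and truncation is also the method used in \cite{ST}. For variables with constant sum, related bounds in terms of quantiles appear in \cite{PRWW}. We truncate at different levels in the two couplings, so that only the upper tails enter the estimate.

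\begin{lemma}\label{lem:trunc}
Let $n\ge2$ and $q:=n-1$. Let $(U_1,\dots,U_n)$ and $(U'_1,\dots,U'_n)$ be real random vectors such that $U_i$ and $U_i'$ have the same law for each $i$. Suppose that $S:=\sum_iU_i$ is nonnegative, that $S':=\sum_iU_i'$ has integrable positive part, and that
\[
\theta:=\liminf_{t\to\infty}\int_t^{q^2t}\sum_i\mathbb P(U_i>s)\,ds<\infty .
\]
Then $\E S\le\E S'+\theta$.
\end{lemma}

\begin{proof}
Let $T_{a,b}(z):=\min(z^+,b)-\min(z^-,a)$. For all $z\in\R^n$ and $a>0$ we claim that
\begin{equation}\label{trunc}
\sum_iT_{a,qa}(z_i)\ge-\Big(\sum_iz_i\Big)^-,\qquad \sum_iT_{qa,a}(z_i)\le\Big(\sum_iz_i\Big)^+ .
\end{equation}
The first inequality is clear if all the $z_i$ are negative. Otherwise at most $q$ of them are negative, and then
\[
\sum_i\min(z_i^-,a)\le\min\Big(\sum_iz_i^-,qa\Big)\le\min\Big(\sum_iz_i^+,qa\Big)+\Big(\sum_iz_i\Big)^-\le\sum_i\min(z_i^+,qa)+\Big(\sum_iz_i\Big)^- .
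\]
The second inequality is the first one applied to $-z$.

Set $A_t:=\sum_iT_{qt,q^2t}(U_i)$ and $B_t:=\sum_iT_{qt,t}(U_i')$. By \eqref{trunc} we have $A_t\ge0$ and $B_t\le(S')^+$. Also $A_t\to S$ and $B_t\to S'$ pointwise as $t\to\infty$. Fatou's lemma gives $\E S\le\liminf\E A_t$ and $\limsup\E B_t\le\E S'$. The negative parts are truncated at the same level in $A_t$ and $B_t$, so
\[
\E A_t-\E B_t=\int_t^{q^2t}\sum_i\mathbb P(U_i>s)\,ds .
\]
We conclude by letting $t\to\infty$ along a sequence which realizes $\theta$.
\end{proof}

\subsection{Proofs of the theorem and of its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma'$ be a plan of finite cost. It suffices to prove the two inequalities with $\langle c,\gamma'\rangle$ in place of $\MK(c)$.

\step{Part (a).} We may assume that $\Theta(c)<\infty$ and that $x_3,\dots,x_N$ are regular. Set $\varphi_1:=\overline u_1$ and $\varphi_j:=\underline u_j$ for $j\ge2$. By \eqref{env1} with $i=1$, the inequality $\sum_j\varphi_j(x_j)\le c(x)$ holds a.e.\ for every plan. By \eqref{env2} with $i=2$, it is an equality $\gamma$-a.e. Apply Lemma \ref{lem:trunc} to the vector $(\varphi_j(x_j))_j$ under $\gamma$ and under $\gamma'$. With $q=N-1$, it remains to check that
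\[
\theta=\liminf_{t\to\infty}\int_t^{q^2t}\sum_i\mu_i(\varphi_i>s)\,ds\le\Theta(c).
\]
Given $\varepsilon\in(0,1)$, choose $M>0$ such that $\mu_j(|\varphi_j|>M)\le\varepsilon$ for all $j$. For $s>0$, the $N$ sets
\[
\{x:\ \varphi_i(x_i)>s+NM\text{ and }|\varphi_j(x_j)|\le M\text{ for all }j\ne i\}
\]
are disjoint, and they lie in $\{c>s\}$ up to $\ind$-null sets. Hence $(1-\varepsilon)^{N-1}\sum_i\mu_i(\varphi_i>s+NM)\le\ind(c>s)$. For $t>NM$ this yields
\[
(1-\varepsilon)^{N-1}\int_t^{q^2t}\sum_i\mu_i(\varphi_i>s)\,ds\le\int_t^{q^2t}\ind(c>s)\,ds+NM\,\ind(c>t-NM).
\]
The last term tends to zero because $c$ is finite $\ind$-a.e. Let $t\to\infty$ and then $\varepsilon\to0$.

\step{Part (b).} Now the envelopes are integrable. Put
\[
P:=\sum_j\int\overline u_j\,d\mu_j,\qquad d_j:=\int(\overline u_j-\underline u_j)\,d\mu_j\ge0 .
\]
At most $r$ of the $d_j$ are nonzero. Choose $i$ such that $d_i$ is the largest of them. Integrating \eqref{env1}, \eqref{env2} and \eqref{env3}, we find
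\[
P-(r-1)d_i\le\langle c,\gamma'\rangle,\qquad\langle c,\gamma\rangle\le P-d_i,\qquad P\le\langle c,\ind\rangle .
\]
Therefore
\[
(r-1)\langle c,\gamma\rangle\le(r-2)P+\big(P-(r-1)d_i\big)\le(r-2)\langle c,\ind\rangle+\langle c,\gamma'\rangle .
\]

\step{Equality.} Proposition \ref{prop:tail} gives equality in (a), and Proposition \ref{prop:free} gives equality in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:costs}]
If (ii) holds, every cost as in (i) is finite $\ind$-a.e.\ and has $\Theta(c)=0$, so Theorem \ref{thm:main}(a) applies. If $\#R\le N-3$, Proposition \ref{prop:free} gives a bounded counterexample which depends only on three variables outside $R$. If $\liminf s\,m(s)>0$, a small positive multiple of the continuous cost of Proposition \ref{prop:tail} is a counterexample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:marg}]
The ``if'' part is contained in Theorem \ref{thm:main}(a). Conversely, suppose that $\mu_1,\mu_2,\mu_3$ are not purely atomic. Use the notation of the proof of Proposition \ref{prop:free} with $r=3$, and add an isolated point $*$ to $G$. For some $\varepsilon>0$ there are Borel maps $h_i:X_i\to G\cup\{*\}$, $i=1,2,3$, which send $\mu_i$ to $\varepsilon\lambda+(1-\varepsilon)\delta_*$. Extend $c_0$ by the value $2$.

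A list with $\ell$ rows in $D$ and $n$ rows $(*,*,*)$ costs $2(\ell+n)-\ell$. A rearrangement with $j$ rows in $D$ and $k$ rows in $D'$ costs $2(\ell+n)-j-2k$. The proof of \eqref{count} applies unchanged, so $D\cup\{(*,*,*)\}$ is $c_0$-monotone. The plan carried by this set costs $2-\varepsilon$, while the one carried by $D'\cup\{(*,*,*)\}$ costs $2-2\varepsilon$. Lifting both plans to $\vec X$ by conditioning on the $h_i$ shows that $c_0(h_1(x_1),h_2(x_2),h_3(x_3))$ fails \eqref{S}.
\end{proof}

\subsection{Attractive costs}

For particular costs the tail condition can be dropped. The next result covers $\sum_{i<j}d(x_i,x_j)^p$. It also covers the barycenter cost $\min_z\sum_iw_i|x_i-z|^2$ with weights $w_i>0$, and so extends the solution of the two-marginal quadratic case \cite{Pr,ST} to all $N$.

\begin{prop}\label{prop:attr}
Let $(X,d)$ be a Polish metric space, let $p,A>0$, and write $\diam x:=\max_{i,j}d(x_i,x_j)$. If $c:X^N\to[0,\infty)$ is upper semicontinuous and
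\[
A^{-1}(\diam x)^p-A\le c(x)\le A(\diam x)^p+A ,
\]
then \eqref{S} holds for all marginals.
\end{prop}

\begin{proof}
Let $\gamma,\gamma'$ be plans of finite cost with $\gamma$ $c$-monotone. The potentials $u_i$ of Lemma \ref{lem:pot} are measurable. By gluing, choose random points $Z,Z'$ with laws $\gamma,\gamma'$ such that $Z_1=Z_1'$. By \eqref{split}, almost surely
\[
\Delta_i:=u_i(Z_i')-u_i(Z_i)\le c(Z_1,\dots,Z_{i-1},Z_i',Z_{i+1},\dots,Z_N)\le A(\diam Z+\diam Z')^p+A .
\]
The right-hand side is integrable because both plans have finite cost. Lemma \ref{lem:trunc} with $n=2$, applied to $(u_i(Z_i),-u_i(Z_i))$ and $(u_i(Z_i'),-u_i(Z_i))$, gives $\E\Delta_i\ge0$. Since $\sum_i\Delta_i\le c(Z')-c(Z)$, we obtain $\langle c,\gamma\rangle\le\langle c,\gamma'\rangle$.
\end{proof}

\section{$N$-flows on trees and the absence of a Borel criterion}\label{sec:trees}

One might hope for a condition on an individual cost which is equivalent to the validity of \eqref{S} for all marginals. On $\N^N$, any condition built from the values of $c$ by countably many sums, suprema, limits and comparisons defines a Borel set of costs. No such condition can work.

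\begin{thm}\label{thm:borel}
Let $N\ge3$. The set of costs $c:\N^N\to[0,\infty)$ which satisfy \eqref{S} for all marginals is not Borel for the topology of pointwise convergence.
\end{thm}

The proof places a copy of Petrache's configuration along every branch of a tree. In the language of \cite{P}, a signed measure on a countable product is an \emph{$N$-flow}, and it is \emph{closed} if all its marginals vanish.

\begin{proof}
We may take $N=3$. Indeed, a cost which depends only on three variables has \eqref{S} for all marginals if and only if the corresponding three-marginal cost does, as one sees by projecting plans and by adding Dirac marginals.

\step{The cost associated to a tree.} Replace $\N$ by the countable set $V$ of finite sequences of natural numbers, and let $|t|$ be the length of $t\in V$. A \emph{tree} is a subset $T\subset V$ which contains $\emptyset$ and is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. The well-founded trees form a non-Borel subset of the Polish space of all trees \cite[Theorem 27.1]{K}.

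For $t\ne\emptyset$, let $e_i(t)\in V^3$ have $t$ in position $i$ and the parent of $t$ in the other two positions. Define
\[
E_T:=\{e_i(t):t\in T\setminus\{\emptyset\},\ 1\le i\le3\},\qquad W(x):=\sum_{i=1}^34^{|x_i|},\qquad c_T:=W\cdot\mathbf 1_{V^3\setminus E_T}.
\]
The map $T\mapsto c_T$ is continuous. So it is enough to show that $c_T$ has \eqref{S} for all marginals if and only if $T$ is well-founded.

\step{Trees with an infinite branch.} Let $t_0=\emptyset,t_1,t_2,\dots$ be a branch, and let $Q_k:=2^{-k-1}\sum_i\delta_{e_i(t_k)}$ for $k\ge1$. The plans
\[
\gamma:=\tfrac12\delta_{(\emptyset,\emptyset,\emptyset)}+\sum_{k\ge1}Q_{2k},\qquad\bar\gamma:=\sum_{k\ge1}Q_{2k-1}
\]
both have all marginals equal to $\sum_{k\ge0}2^{-k-1}\delta_{t_k}$. Their costs are $3/2$ and $0$ respectively. We have $\sum_i(-2)^{|x_i|}\le c_T(x)$ everywhere, with equality on $E_T$ and at $(\emptyset,\emptyset,\emptyset)$. Hence $\gamma$ is $c_T$-monotone, and \eqref{S} fails.

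\step{Well-founded trees.} Let $\gamma\neq\gamma'$ be plans of finite cost with the same marginals, with $\gamma$ $c_T$-monotone. Then $\eta:=\gamma'-\gamma$ is a closed $3$-flow, and $\int_{V^3\setminus E_T}W\,d|\eta|<\infty$. For $t\in T\setminus\{\emptyset\}$ put
\[
\rho(t):=\sum_i|\eta|(\{e_i(t)\}),\qquad\sigma(t):=\sum_i|\eta|(\{x\notin E_T:x_i=t\}).
\]
The points of $E_T$ whose $i$-th coordinate is $t$ are $e_i(t)$ and the points $e_j(t')$, where $j\ne i$ and $t'\in T$ is a child of $t$. Since the three marginals of $\eta$ vanish at $t$,
\[
\rho(t)\le\sigma(t)+2\sum_{t'\in T\text{ child of }t}\rho(t').
\]
As $T$ is well-founded, induction from the leaves gives $\rho(t)\le\sum_s2^{|s|-|t|}\sigma(s)$, where $s$ ranges over the extensions of $t$ in $T$, including $t$ itself. Consequently
\[
\sum_t4^{|t|}\rho(t)\le\sum_s2^{|s|}\sigma(s)\sum_{k\le|s|}2^k\le2\sum_s4^{|s|}\sigma(s)\le2\int_{V^3\setminus E_T}W\,d|\eta|<\infty .
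\]
Since $W(e_i(t))\le3\cdot4^{|t|}$, it follows that $W\in L^1(|\eta|)$.

After normalization, the positive and negative parts $\eta^+,\eta^-$ are plans with the same marginals. The plan $\eta^-$ is $c_T$-monotone, because $\eta^-\le\gamma$. Moreover $c_T\le W$, and $W$ is a sum of functions of one variable which are integrable for these marginals. Theorem \ref{thm:main}, or Griessler's theorem, gives $\langle c_T,\eta^-\rangle\le\langle c_T,\eta^+\rangle$. This means that $\langle c_T,\gamma\rangle\le\langle c_T,\gamma'\rangle$.
\end{proof}

Corollary \ref{cor:marg} describes the marginals which have \eqref{S} for all bounded costs. Proposition \ref{prop:tail} shows that the answer changes for unbounded costs, and we have not determined it.

\begin{oprob}
For $N\ge3$, characterize the purely atomic marginals $\mu_1,\dots,\mu_N$ for which every cost $c:\vec X\to[0,\infty)$ satisfies \eqref{S}.
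\end{oprob}

\end{document}
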